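\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On universal classes of Lyapunov--Krasovskii functionals for linear systems with a time-varying delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which classes of Lyapunov--Krasovskii functionals contain a certificate for every exponentially stable linear system with a time-varying delay. For constant delays, quadratic functionals are known to suffice. We prove that polynomial functionals suffice for every bound on the rate of the delay, and that their degree cannot be bounded as soon as the delay is allowed to vary, however slowly. The obstruction holds on an open set of four-dimensional systems, even for functionals that depend arbitrarily on the recent past of the delay, and the certified delay bound can be smaller than the true one by any factor. In particular, no hierarchy of tests based on quadratic functionals is asymptotically exact.
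\end{abstract}

\section{Introduction}

Lyapunov--Krasovskii functionals are the standard tool for proving stability of systems with delays. For a linear system with a constant delay the method loses nothing when it is restricted to quadratic functionals \cite{KZ}, and there are hierarchies of linear matrix inequalities (LMIs) that detect every exponentially stable system \cite{BSG}. When the delay varies in time, with prescribed bounds on its size and on its rate, a very large literature builds increasingly rich quadratic functionals, whose kernels often depend on the delay itself (see e.g.\ \cite{Fridman,PKJ,SG} and the survey \cite{survey}). Each refinement enlarges the certified delay interval a little. Whether this process can converge to the true stability bound has, as far as we know, remained open, and no limit valid for all such functionals has been given. Already for $\dot x(t)=-x(t-h(t))$, which is stable for arbitrary delays bounded by a constant smaller than $3/2$ \cite{Yorke}, the available LMIs stop short of that value \cite{Fridman}. The converse theorems of \cite{HMS} do apply to time-varying delays, but their functionals are defined by suprema and are not polynomial.

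More is known for linear switched systems. A class of functions is called \emph{universal} if it contains a Lyapunov function for each exponentially stable system. Polynomials form such a class \cite{MP,BM}, and polynomials of bounded degree do not \cite{MBC,AJ}. Mason, Chitour, and Sigalotti \cite{MCS} traced these facts to two mechanisms. Universality comes from the uniform approximation of convex functions. Non-universality comes from compactness: normalized certificates have a limit at the boundary of stability, the limit satisfies an equality along an arc, and analyticity extends the equality to points where it cannot hold. In discrete time, quadratic Krasovskii functionals correspond to mode-dependent quadratic Lyapunov functions of an augmented switched system \cite{HDI}. In continuous time the results on switched systems do not apply directly. Polynomial functionals of a given degree form an infinite-dimensional space, they may depend on the delay, and a slowly varying delay cannot switch. (For the related question of the necessity of Zames--Falb multipliers, see the recent counterexample \cite{Kharitenko}.)

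We answer the question above by carrying both mechanisms of \cite{MCS} over to delay systems. Theorem~\ref{th:universal} shows that polynomial functionals are universal for every rate bound. Our main result, Theorem~\ref{th:main}, shows that for every positive rate bound no class of bounded degree is universal, and that the resulting loss on the delay bound is unbounded. Finally, Proposition~\ref{p:quadratic} gives explicit limits for quadratic functionals when no rate bound is imposed. They cannot certify the delay bound $1.421$ for the equation above, nor the bound $2.66$ for the usual two-dimensional benchmark, whose true bound exceeds $3.24$.

\section{Universal classes of Lyapunov--Krasovskii functionals}

Let $H>0$ and $\mu\in[0,\infty]$. We write $\D(H,\mu)$ for the set of functions $h:\R\to[0,H]$ that are $\mu$-Lipschitz if $\mu<\infty$, and merely measurable if $\mu=\infty$. Given $A,B\in M_n(\R)$, we denote by $\Sigma(A,B,H,\mu)$ the system
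\[
\dot x(t)=Ax(t)+Bx(t-h(t)),\qquad t\ge 0,\quad h\in\D(H,\mu).
\]

\begin{definition}
The system $\Sigma(A,B,H,\mu)$ is \emph{uniformly exponentially stable} if there are $C,\gamma>0$ such that $|x(t)|\le Ce^{-\gamma t}\max_{[-H,0]}|x|$ for all $t\ge0$, all $h\in\D(H,\mu)$, and all continuous initial conditions.
\end{definition}

Fix a \emph{memory} $r\ge H$. For $s\in[-r,0]$ we set $x_t(s)=x(t+s)$ and $h_t(s)=h(t+s)$. A \emph{functional} is a real function $V(\eta,\varphi)$, where $\eta$ is the restriction to $[-r,0]$ of an element of $\D(H,\mu)$ and $\varphi:[-r,0]\to\R^n$ is Lipschitz. It is \emph{polynomial of degree at most $m$} if, for each $\eta$, the restriction of $V(\eta,\cdot)$ to every finite-dimensional subspace is such a polynomial. If $m=2$ we call it \emph{quadratic}.

\begin{definition}\label{d:LKF}
A functional $V$ is a \emph{Lyapunov--Krasovskii functional} for $\Sigma(A,B,H,\mu)$ if $V\ge0$, $V(\eta,0)=0$, $V(\eta,\varphi)>0$ whenever $\varphi(0)\ne0$, and $t\mapsto V(h_t,x_t)$ is non-increasing along every solution with Lipschitz initial condition. It is \emph{strict} if, in addition, for some $c,C,m>0$,
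\[
c|\varphi(0)|^m\le V(\eta,\varphi)\le C\|\varphi\|_{H^1}^m,\qquad V(h_t,x_t)\le e^{-ct}V(h_0,x_0).
\]
A class of functionals is \emph{universal} for $(H,\mu)$ if it contains a Lyapunov--Krasovskii functional for every uniformly exponentially stable system $\Sigma(A,B,H,\mu)$.
\end{definition}

A strict functional implies uniform exponential stability, since solutions have a Lipschitz history after time $r$. Our positive result produces strict functionals, and our negative results exclude even nonstrict ones.

\begin{remark}
No regularity with respect to $\eta$ is required. Thus the quadratic class contains every quadratic expression in $x(t)$, $x(t-h(t))$, and multiple integrals of $x$ and $\dot x$, with kernels and integration limits depending in any way on $h(t)$ and $\dot h(t)$. It also contains the functionals of complete type of \cite{KZ}, which exist for every exponentially stable system with a constant delay. Hence the quadratic class is universal when $\mu=0$.
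\end{remark}

We will need the following standard estimate.

\begin{lemma}\label{l:voc}
Let $\Sigma(A,B,H,\mu)$ be uniformly exponentially stable. There are $C,\gamma>0$ such that every solution of $\dot x(t)=Ax(t)+Bx(t-h(t))+e(t)$ with $h\in\D(H,\mu)$ satisfies
\begin{equation}\label{eq:voc}
|x(t)|\le Ce^{-2\gamma t}\max_{[-H,0]}|x|+C\int_0^te^{-2\gamma(t-s)}|e(s)|\,ds .
\end{equation}
Moreover, uniform exponential stability persists under small perturbations of $(A,B)$.
\end{lemma}

\begin{proof}
The fundamental solution issued at time $s$ is uniformly bounded on $[s,s+H]$ by Gronwall's lemma. From time $s+H$ on it is a solution with a continuous initial condition, so it decays exponentially. Variation of constants gives \eqref{eq:voc}. A perturbation of $(A,B)$ adds a term with $|e(t)|\le\delta\max_{[t-H,t]}|x|$. By \eqref{eq:voc}, the quantity $X=\max_{-H\le t\le T}e^{\gamma t}|x(t)|$ then satisfies $X\le C\max_{[-H,0]}|x|+C\delta\gamma^{-1}e^{\gamma H}X$, where we take $C\ge1$. For small $\delta$ this bounds $X$ independently of $T$.
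\end{proof}

\section{Sufficient conditions for universality}

Throughout this section $\Sigma(A,B,H,\mu)$ is uniformly exponentially stable, $\gamma$ is given by Lemma~\ref{l:voc}, and $r>H$. We replace the delay by a chain of $N$ first-order lags, a classical device \cite{Repin}, and approximate a Lyapunov norm of the resulting finite-dimensional system. The letter $C$ stands for constants \emph{independent of $N$}.

Set $\lambda=N/H$ and $\pi_j(\ell)=\max\{0,1-|\lambda\ell-j|\}$ for $\ell\in[0,H]$ and $0\le j\le N$, so that $\sum_j\pi_j=1$. For $\zeta=(\xi_0,\dots,\xi_N)\in(\R^n)^{N+1}$, let $|\zeta|=\max_j|\xi_j|$. Write the system
\begin{equation}\label{eq:chain}
\dot\xi_0=A\xi_0+B\sum_{j=0}^N\pi_j(h(t))\xi_j,\qquad \dot\xi_j=\lambda(\xi_{j-1}-\xi_j),\quad 1\le j\le N,
\end{equation}
as $\dot\zeta=F(h(t))\zeta$, and let $\Phi_h(t,s)$ be its fundamental matrix.

Let $T_0=0$. For $j\ge1$ let $T_j$ be a sum of $j$ independent exponential random variables of parameter $\lambda$, with density $k_j(s)=\lambda^js^{j-1}e^{-\lambda s}/(j-1)!$. The mean of $T_j$ is $j/\lambda$ and its variance is $j/\lambda^2$. Hence, for large $N$,
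\begin{equation}\label{eq:erlang}
\E e^{2\gamma T_j}\le C,\qquad \E|T_j-\ell|^2\le 2H^2/N\quad\text{if }\pi_j(\ell)>0 .
\end{equation}
Moreover $k_j(r)\le\lambda\PP(T_j>r)\le\lambda\PP(T_N>r)$. Since $r>H$, Chernoff's bound shows that the last quantity tends to zero as $N\to\infty$.

\begin{lemma}\label{l:chain}
For $N$ large enough, $\|\Phi_h(t,s)\|\le Ce^{-\gamma(t-s)}$ for all $t\ge s$ and $h\in\D(H,\mu)$.
\end{lemma}

\begin{proof}
We may take $s=0$. Consider a solution of \eqref{eq:chain} with $|\zeta(0)|=1$, and let $x=\xi_0$, extended by the constant $\xi_0(0)$ to negative times. Fix $T>0$ and set $X=\max_{0\le t\le T}e^{\gamma t}|\zeta(t)|$. Then $|\dot x(t)|\le CXe^{-\gamma t}$ for almost every $t\le T$.

Integrating the chain gives $\xi_j(t)=\E x(t-T_j)+R_j(t)$, where $R_0=0$ and
\[
R_j(t)=\sum_{i=0}^{j-1}e^{-\lambda t}\frac{(\lambda t)^i}{i!}\bigl(\xi_{j-i}(0)-\xi_0(0)\bigr).
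\]
Thus $|R_j(t)|\le2\PP(T_j>t)\le Ce^{-\gamma t}$. If $\pi_j(h(t))>0$, then \eqref{eq:erlang} and the Cauchy--Schwarz inequality yield
\[
|\E x(t-T_j)-x(t-h(t))|\le CXe^{-\gamma t}\,\E\bigl[|T_j-h(t)|e^{\gamma(T_j+H)}\bigr]\le CN^{-1/2}Xe^{-\gamma t}.
\]
So $x$ solves the delay equation on $[0,T]$ with an error $|e(t)|\le C(1+N^{-1/2}X)e^{-\gamma t}$. By \eqref{eq:voc}, $e^{\gamma t}|x(t)|\le C(1+N^{-1/2}X)$ for $t\le T$. The formula for $\xi_j$ and \eqref{eq:erlang} give the same bound for $e^{\gamma t}|\xi_j(t)|$. Therefore $X\le C(1+N^{-1/2}X)$, and $X\le 2C$ for large $N$.
\end{proof}

The next lemma combines the parameter-dependent norms of \cite{Wirth} with the approximation of norms by sums of even powers used in \cite{MP,BM,MCS}.

\begin{lemma}\label{l:poly}
For $N$ large enough there are an even integer $m$ and a function $p(\eta,\zeta)$, which is a homogeneous polynomial of degree $m$ in $\zeta$, such that
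\[
C^{-1}|\zeta|\le p(\eta,\zeta)^{1/m}\le C|\zeta|
\]
and, along every locally Lipschitz solution of $\dot\zeta=F(h(t))\zeta+E(t)$ with $h\in\D(H,\mu)$,
\begin{equation}\label{eq:pdot}
\frac{d}{dt}p(h_t,\zeta(t))\le-\frac{m\gamma}{2}p+Cm\,p^{1-1/m}|E(t)|\qquad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
For $\ell\in[0,H]$ define the norm
\[
\varrho_0(\ell,\zeta)=\sup\{e^{\gamma t}|\Phi_h(t,0)\zeta|\;:\;t\ge0,\ h\in\D(H,\mu),\ h(0)=\ell\}.
\]
By Lemma~\ref{l:chain}, $|\zeta|\le\varrho_0(\ell,\zeta)\le C|\zeta|$. Concatenating delays, we get
\begin{equation}\label{eq:rho0}
\varrho_0(h(t),\Phi_h(t,s)\zeta)\le e^{-\gamma(t-s)}\varrho_0(h(s),\zeta),\qquad t\ge s.
\end{equation}
The function $\varrho_0(\cdot,\zeta)$ is lower semicontinuous, hence Borel. Indeed $F$ is continuous, and an admissible delay remains admissible after adding a constant and truncating to $[0,H]$.

Choose $0<\tau\le\min\{1,r\}$ with $\tau\max_\ell\|F(\ell)\|\le1$. Take a fine finite net of unit covectors and rescale each of them to have dual norm one for $\varrho_0(\ell,\cdot)$. This gives Borel functions $v_1(\ell),\dots,v_L(\ell)$ such that $\max_k|v_k(\ell)^\top\zeta|/\varrho_0(\ell,\zeta)$ is as close to $1$ as we wish, uniformly in $\ell$ and $\zeta\neq0$. Since $L^{1/m}\to1$, for a large even $m$ and a constant $\kappa$ close to $1$ the norm $\varrho(\ell,\zeta)=\kappa\bigl(\sum_k(v_k(\ell)^\top\zeta)^m\bigr)^{1/m}$ satisfies
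\begin{equation}\label{eq:close}
\varrho_0\le\varrho\le e^{\gamma\tau/2}\varrho_0 .
\end{equation}
Set
\[
p(\eta,\zeta)=\frac1\tau\int_{-\tau}^0e^{m\gamma s/2}\varrho\bigl(\eta(s),\Phi_\eta(s,0)\zeta\bigr)^m\,ds .
\]
Then $p(\eta,\cdot)^{1/m}$ is a norm. It satisfies the stated bounds, because $\Phi_\eta(s,0)$ and its inverse have norm at most $e$. Since $\frac{d}{dt}\bigl(\Phi_h(s,t)\zeta(t)\bigr)=\Phi_h(s,t)E(t)$, we have almost everywhere
\begin{align*}
\frac{d}{dt}p(h_t,\zeta(t))={}&-\frac{m\gamma}{2}p+\nabla_\zeta p^\top E\\
&+\frac1\tau\Bigl[\varrho(h(t),\zeta)^m-e^{-m\gamma\tau/2}\varrho\bigl(h(t-\tau),\Phi_h(t-\tau,t)\zeta\bigr)^m\Bigr].
\end{align*}
The bracket is nonpositive by \eqref{eq:rho0} and \eqref{eq:close}. Finally, $|\nabla_\zeta p^\top E|\le m\,p^{1-1/m}p(h_t,E)^{1/m}$ because $p^{1/m}$ is a norm. This proves \eqref{eq:pdot}.
\end{proof}

\begin{theorem}\label{th:universal}
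Let $\mu\in[0,\infty]$ and $r>H$. Every uniformly exponentially stable system $\Sigma(A,B,H,\mu)$ has a strict polynomial Lyapunov--Krasovskii functional with memory $r$. In particular, polynomial functionals form a universal class.
\end{theorem}

\begin{proof}
To a history $\varphi$ associate the vector $Z(\varphi)=(\xi_0,\dots,\xi_N)$ and the number $U(\varphi)$ given by
\[
\xi_0=\varphi(0),\qquad \xi_j=\int_0^rk_j(s)\varphi(-s)\,ds,\qquad U(\varphi)=\int_0^r(2r-s)|\dot\varphi(-s)|^2ds .
\]
Let $x$ be a solution and write $\zeta=Z(x_t)$, $U=U(x_t)$. An integration by parts gives $\dot\zeta=F(h(t))\zeta+E$, with
\[
E_0=B\sum_j\pi_j(h(t))\bigl(x(t-h(t))-\xi_j\bigr),\qquad E_j=-k_j(r)x(t-r)\quad(j\ge1).
\]
For $s,s'\in[0,r]$ we have $|x(t-s)-x(t-s')|\le C|s-s'|^{1/2}U^{1/2}$. Furthermore,
\[
x(t-h(t))-\xi_j=\E\bigl[(x(t-h(t))-x(t-T_j))\mathbf 1_{\{T_j\le r\}}\bigr]+\PP(T_j>r)\,x(t-h(t)).
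\]
From \eqref{eq:erlang} and the tail estimate following it we obtain $|E|\le\delta_N(|x(t)|+U^{1/2})$, where $\delta_N\to0$ as $N\to\infty$.

Let $\rho=p(h_t,\zeta)^{1/m}$, with $p$ and $m$ as in Lemma~\ref{l:poly}. For large $N$ the first line of \eqref{eq:chain} gives $|\dot x(t)|\le C\rho+C\delta_NU^{1/2}$, and therefore
\[
\dot U\le2r|\dot x(t)|^2-\frac{U}{2r}\le C\rho^2-\frac{U}{4r}.
\]
For $\beta>0$ define the polynomial functional
\[
V(\eta,\varphi)=p(\eta,Z(\varphi))+(\beta U(\varphi))^{m/2}.
\]
With $\sigma=(\beta U)^{1/2}$ we have $V=\rho^m+\sigma^m$ along the solution, so that $\rho^{m-1}\sigma\le V$ and $\sigma^{m-2}\rho^2\le V$. Using \eqref{eq:pdot}, we get
\[
\frac1m\dot V\le-\frac\gamma2\rho^m-\frac{1}{8r}\sigma^m+C\bigl(\delta_N+\delta_N\beta^{-1/2}+\beta\bigr)V .
\]
Choosing first $\beta$ small and then $N$ large, we obtain $\dot V\le-cV$ for some $c>0$. The upper and lower bounds in Definition~\ref{d:LKF} follow from those on $p$.
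\end{proof}

\begin{remark}
If $\mu=\infty$, the functional can be taken independent of the delay. In that case $\varrho_0$ does not depend on $\ell$, and \eqref{eq:rho0} gives $\varrho_0(\zeta+\tau F(\ell)\zeta)\le(1-3\gamma\tau/4)\varrho_0(\zeta)$ for all $\ell$ if $\tau$ is small. A close enough approximation $\varrho$ satisfies the same inequality with $1-\gamma\tau/2$. By convexity $\nabla\varrho^\top F(\ell)\zeta\le-\gamma\varrho/2$, and $p=\varrho^m$ satisfies Lemma~\ref{l:poly}.
\end{remark}

\section{Necessary conditions for universality}

We now show that the degree in Theorem~\ref{th:universal} cannot be bounded when $\mu>0$. The first step recovers compactness, by evaluating the functional only after the delay has rested at zero.

Let $\K_m$ be the set of nonnegative homogeneous polynomials on $\R^n$, of degree between $1$ and $m$, whose maximum on the unit sphere is $1$. This set is compact. Given $T\ge r$ and a smooth $h\in\D(H,\mu)$ vanishing outside $[0,T-r]$, define the \emph{return matrix} $R$ by $Ru=x(T)$, where $x$ is the solution with delay $h$ and initial condition $x(s)=e^{s(A+B)}u$, $s\in[-r,0]$.

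\begin{lemma}\label{l:return}
If $\Sigma(A,B,H,\mu)$ has a polynomial Lyapunov--Krasovskii functional of degree at most $m$ with memory $r$, then there is $W\in\K_m$ such that
\begin{equation}\label{eq:return}
W(Ru)\le W(u)\qquad\text{for all }u\in\R^n\text{ and all return matrices }R.
\end{equation}
The pairs $(A,B)$ for which such a $W$ exists form a closed set.
\end{lemma}

\begin{proof}
Let $\Psi u$ be the history $s\mapsto e^{s(A+B)}u$ and set $P(u)=V(0,\Psi u)$. This is a polynomial of degree at most $m$, with $P(0)=0$ and $P(u)>0$ for $u\ne0$. For a delay as above we have $h_0=h_T=0$, and $\dot x=(A+B)x$ on $[T-r,T]$. Hence $x_T=\Psi Ru$, and $P(Ru)\le P(u)$. Replacing $u$ by $su$ and letting $s\to\infty$, we see that the homogeneous part of $P$ of highest degree is nonnegative and satisfies the same inequality. We normalize it to get $W$. The last claim holds because $\K_m$ is compact and each return matrix depends continuously on $(A,B)$.
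\end{proof}

From now on we identify $\R^4$ with $\C^2$. For $a,\nu>0$ and $\theta\in\R$, set
\[
M(\theta)=-a\,\Id+\nu J+e^{-i\theta}S,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
A delay will later act as the phase $\theta$. For this reason we need a switched system, indexed by a full circle, that has no Lyapunov function of degree $m$. The proof of the next lemma follows the scheme of \cite{MCS}, including the use of skew modes to propagate zeros.

\begin{lemma}\label{l:circle}
For every $m\ge1$ there are $a,\nu>0$ such that:
\begin{itemize}
\item[(a)] the switched system $\dot w=M(\theta(t))w$, with $\theta(\cdot)$ measurable, is uniformly exponentially stable;
\item[(b)] no $W\in\K_m$ is non-increasing along all the flows $e^{tM(\theta)}$, $\theta\in[0,2\pi]$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that (a) holds whenever $2/\pi<a\le1$ and $\nu$ is larger than some $\nu_0(a)$. Since $J$ is skew-Hermitian and $S$ is Hermitian,
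\[
\frac{d}{dt}|w|^2=-2a|w|^2+2\cos\theta(t)\,w^*Sw .
\]
Let $T=\pi/\nu$ and $u=w(0)$. On $[0,T]$ we have $w(t)=e^{\nu tJ}u+O(T)|u|$, uniformly in $\theta(\cdot)$. Moreover,
\[
(e^{\nu tJ}u)^*S(e^{\nu tJ}u)=(|u_1|^2-|u_2|^2)\cos2\nu t-2\re(\bar u_1u_2)\sin2\nu t .
\]
This is a sinusoid of period $T$ and amplitude at most $|u|^2$, so the mean of its absolute value is at most $2|u|^2/\pi$. Hence
\[
|w(T)|^2\le\bigl(1-2(a-2/\pi)T+O(T^2)\bigr)|u|^2 .
\]
For small $T$ the factor is less than one, and iterating proves (a).

Now take $a_j\downarrow2/\pi$ and $\nu_j>\max\{j,\nu_0(a_j)\}$. Suppose that for every $j$ property (b) fails, with some $W_j\in\K_m$. Passing to a subsequence, all the $W_j$ have the same degree $k$.

Each $W_j$ is positive outside the origin. Indeed, its zero set is a cone which is forward invariant under the flows of $M(\pm\pi/2)=-a_j\Id+\nu_jJ\mp iS$. It is therefore invariant under the two periodic groups $e^{t(\nu_jJ\mp iS)}$. Their generators are linearly independent elements of $\mathfrak{su}(2)$, so these groups generate $\mathrm{SU}(2)$, which acts transitively on the unit sphere. A nonzero root would thus force $W_j\equiv0$.

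Restrict $W_j$ to $\R^2\subset\C^2$, which is invariant under $M(0)$ and $M(\pi)$. Let $f_j(\vartheta)$ be the positive multiple of $W_j(\cos\vartheta,\sin\vartheta)$ with mean one, and let $g_j=\nu_jf_j'/k$. Both are trigonometric polynomials of degree at most $m$, and $g_j$ has mean zero. In polar coordinates $(\varrho,\vartheta)$ the two flows read $\dot\varrho=(-a_j\pm\cos2\vartheta)\varrho$ and $\dot\vartheta=\nu_j\mp\sin2\vartheta$. The monotonicity of $W_j$ becomes
\begin{equation}\label{eq:polar}
(-a_j\pm\cos2\vartheta)f_j+(1\mp\nu_j^{-1}\sin2\vartheta)g_j\le0 .
\end{equation}
Adding the two inequalities gives $g_j\le a_jf_j$, so the mean of $|g_j|$ is at most $2a_j$. The $g_j$ lie in a finite-dimensional space, and a subsequence converges uniformly to a trigonometric polynomial $g$ of mean zero. Also $f_j'=kg_j/\nu_j\to0$, so $f_j\to1$. Passing to the limit in \eqref{eq:polar} yields
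\[
|\cos2\vartheta|\le\frac2\pi-g(\vartheta)\qquad\text{for all }\vartheta .
\]
Both sides have mean $2/\pi$, hence they coincide. The analytic function $2/\pi-g$ then equals $\cos2\vartheta$ on $(-\pi/4,\pi/4)$, and so everywhere. This contradicts its nonnegativity.
\end{proof}

\begin{theorem}\label{th:main}
Let $H>0$, $r\ge H$, $K\ge H$, $\mu\in(0,\infty]$, and $m\ge1$. There is a nonempty open set of pairs $(A,B)\in M_4(\R)^2$ such that:
\begin{itemize}
\item[(i)] $\Sigma(A,B,K,\infty)$ is uniformly exponentially stable;
\item[(ii)] $\Sigma(A,B,H,\mu)$ has no polynomial Lyapunov--Krasovskii functional of degree at most $m$ with memory $r$.
\end{itemize}
In particular, polynomial functionals of degree at most $m$ are not universal for $(H,\mu)$.
\end{theorem}

\begin{proof}
A linear change of time multiplies $H$, $r$, and $K$ by the same factor and leaves $\mu$ unchanged. We may thus assume that $H=2\pi$. By Lemmas~\ref{l:voc} and~\ref{l:return}, it is enough to find one pair that satisfies (i) and for which no $W\in\K_m$ satisfies \eqref{eq:return}.

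Take $a,\nu$ from Lemma~\ref{l:circle}. For $\eps>0$ consider on $\C^2$ the system
\[
\dot z(t)=\bigl(i\,\Id+\eps(-a\,\Id+\nu J)\bigr)z(t)+\eps Sz(t-h(t)).
\]
The function $w(t)=e^{-it}z(t)$ satisfies
\begin{equation}\label{eq:envelope}
\dot w(t)=\eps M(h(t))w(t)+\eps e^{-ih(t)}S\bigl(w(t-h(t))-w(t)\bigr).
\end{equation}
Below, constants may depend on $a,\nu,K,r,\mu$, but not on $\eps\in(0,1]$.

We first prove (i) for small $\eps$. Let $h\in\D(K,\infty)$. By \eqref{eq:envelope}, $|\dot w(t)|\le C\eps\max_{[t-K,t]}|w|$ for $t\ge0$. So, for $t\ge K$, the last term in \eqref{eq:envelope} is bounded by $C\eps^2\max_{[t-2K,t]}|w|$. By Lemma~\ref{l:circle}(a), the fundamental matrix of $\dot w=\eps M(h(t))w$ from $s$ to $t$ has norm at most $Ce^{-2\gamma\eps(t-s)}$, for some $\gamma>0$. Let $X=\max_{-K\le t\le T}e^{\gamma\eps t}|w(t)|$. Gronwall's lemma on $[0,K]$ and variation of constants on $[K,T]$ give
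\[
X\le C\max_{[-K,0]}|w|+C\eps X .
\]
For small $\eps$ this bounds $X$ independently of $T$ and $h$. Since $|z|=|w|$, property (i) follows.

Next, we show that the flows of Lemma~\ref{l:circle} are limits of return matrices. Choose $L>0$ and a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[L,\infty)$, and $2\pi|\dot\chi|\le\mu$. Fix $\theta\in[0,2\pi]$ and $\tau>0$, and set
\[
h_\eps(t)=\theta\,\chi(t)\,\chi(\tau/\eps+2L-t).
\]
Then $h_\eps\in\D(2\pi,\mu)$. Let $T_\eps$ be the smallest multiple of $2\pi$ not less than $\tau/\eps+2L+r$, and let $R_\eps$ be the return matrix associated with $h_\eps$ and $T_\eps$.

Here $A+B=i\,\Id+\eps M(0)$, so the initial condition defining $R_\eps u$ is $w(s)=e^{\eps sM(0)}u$. Also $R_\eps u=z(T_\eps)=w(T_\eps)$. Since $\eps T_\eps$ is bounded, Gronwall's lemma shows that $w=O(1)$ and $\dot w=O(\eps)$ on $[-r,T_\eps]$, with constants that now also depend on $\tau$ and $u$. The last term in \eqref{eq:envelope} is then $O(\eps^2)$. Moreover, $h_\eps=\theta$ on $[0,T_\eps]$ outside a set of length at most $2L+r+2\pi$. Therefore
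\[
\int_0^{T_\eps}|\dot w-\eps M(\theta)w|\,dt=O(\eps),\qquad \eps T_\eps=\tau+O(\eps),
\]
and it follows that $R_\eps\to e^{\tau M(\theta)}$ as $\eps\to0$.

Suppose that, along a sequence $\eps\to0$, there are $W_\eps\in\K_m$ satisfying \eqref{eq:return}. By compactness a subsequence converges to some $W\in\K_m$. For every $\theta$ and $\tau$ we may pass to the limit in $W_\eps(R_\eps u)\le W_\eps(u)$, and we get $W(e^{\tau M(\theta)}u)\le W(u)$. This contradicts Lemma~\ref{l:circle}(b). Hence every small enough $\eps$ gives the required pair.
\end{proof}

\begin{remark}
The proof evaluates $V$ only on solutions that are defined for all negative times and have a smooth delay. The theorem therefore also covers tests in which the past of the state is assumed to satisfy the equation.
\end{remark}

In Theorem~\ref{th:main} the memory is fixed before the system is chosen. For quadratic functionals, a single system excludes all lengths of the state history.

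\begin{corollary}
Let $(A,B)$ be given by Theorem~\ref{th:main} with $m=2$ and $r=H$. Then $\Sigma(A,B,H,\mu)$ has no quadratic Lyapunov--Krasovskii functional, of any memory, which depends on $\eta$ only through $\eta|_{[-H,0]}$ and satisfies $V(\eta,\varphi)\ge c|\varphi(0)|^2$ for some $c>0$.
\end{corollary}

\begin{proof}
Let $V$ be such a functional. Each $V(\eta,\cdot)$ is nonnegative and vanishes at zero, so it is a quadratic form. For $\psi$ defined on $[-H,0]$, let $\widetilde V(\eta,\psi)$ be the infimum of $V(\eta,\varphi)$ over the extensions $\varphi$ of $\psi$. A quotient of a Hilbertian seminorm is Hilbertian, so $\widetilde V$ is quadratic, and $\widetilde V(\eta,\psi)\ge c|\psi(0)|^2$. The future of a solution depends on $\varphi$ only through $\psi$. Taking the infimum over $\varphi$ in $V(h_t,x_t)\le V(h_0,\varphi)$ shows that $\widetilde V$ is non-increasing along solutions. This contradicts Theorem~\ref{th:main}(ii).
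\end{proof}

When no rate bound is imposed, quadratic functionals already fail for scalar equations, and the failure can be located explicitly. The functionals used in that setting do not depend on the delay. Letting them depend on its current value would change nothing. Indeed, if $V(\ell,\cdot)$ is continuous in $H^1$, a jump of the delay from $\ell$ to $\ell'$ at a time tending to zero gives $V(\ell',\cdot)\le V(\ell,\cdot)$.

\begin{proposition}\label{p:quadratic}
Consider $\dot x(t)=-ax(t)-bx(t-h(t))$ with $h\in\D(H,\infty)$, and set $c(s,\ell)=s+a+be^{-s\ell}$. Assume that there are $\omega>0$ and $\ell_1,\ell_2\in[0,H]$ with
\begin{equation}\label{eq:angle}
\re\bigl(c(i\omega,\ell_1)\overline{c(i\omega,\ell_2)}\bigr)<0 .
\end{equation}
Then the equation has no quadratic Lyapunov--Krasovskii functional, of any memory, that is independent of the delay and continuous in $H^1$.
\end{proposition}

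\begin{proof}
By continuity, \eqref{eq:angle} still holds with $s=\sigma+i\omega$ in place of $i\omega$, for some $\sigma>0$. In particular $c(s,\ell_1)\neq0$. Moving $\ell_2$ towards $\ell_1$, we reach a value for which $\re\bigl(c(s,\ell_1)\overline{c(s,\ell_2)}\bigr)=0$. There are then phases $\vartheta_1$ and $\vartheta_2=\vartheta_1+\pi/2$ with $\re\bigl(e^{i\vartheta_k}c(s,\ell_k)\bigr)=0$ for $k=1,2$. This means that $y^k(t)=\re e^{st+i\vartheta_k}$ satisfies the equation with delay $\ell_k$ at the instant $t=0$.

Let $x^k$ be the solution with constant delay $\ell_k$ and initial condition $y^k_0$. The residual of $y^k$ in the equation is $O(t)$, so $|\dot x^k(t)-\dot y^k(t)|=O(t)$ and $\|x^k_t-y^k_t\|_{H^1}=O(t^{3/2})$ as $t\to0^+$. If $V$ is a functional as in the statement, then
\[
V(y^k_t)\le V(x^k_t)+O(t^{3/2})\le V(y^k_0)+O(t^{3/2}).
\]
The pair $(y^1_t,y^2_t)$ is obtained from $(y^1_0,y^2_0)$ by a rotation and a multiplication by $e^{\sigma t}$. Since $V$ is a quadratic form,
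\[
V(y^1_t)+V(y^2_t)=e^{2\sigma t}\bigl(V(y^1_0)+V(y^2_0)\bigr).
\]
The last factor is positive because $y^1(0)^2+y^2(0)^2=1$. The two displays are incompatible for small $t$.
\end{proof}

\begin{example}
The exact stability bound $H_*$ of the scalar equation is known. For $a=0$ it is $3/(2b)$ \cite{Yorke}. For $b\ge a>0$, the equation is exponentially stable under all delays bounded by $H$ as soon as
\[
\frac ab\,e^{-aH}>\ln\frac{b^2+ab}{a^2+b^2},
\]
and this condition is sharp \cite{ILT}. With $b=1$ and $\ell_2=H$, the left-hand side of \eqref{eq:angle} is
\[
\Delta=(a+\cos\omega\ell_1)(a+\cos\omega H)+(\omega-\sin\omega\ell_1)(\omega-\sin\omega H).
\]
Table~\ref{tab} lists three cases in which $\Delta<0$, so that Proposition~\ref{p:quadratic} applies although $H<H_*$.

\begin{table}[h]
\centering
\caption{Delay bounds $H$ beyond the reach of quadratic functionals.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
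\hline
$a$ & $\omega$ & $\omega\ell_1$ & $H$ & $\Delta$ & $H_*$\\
\hline
$0$ & $1.25$ & $\arcsin0.8$ & $1.421$ & $-0.00044\ldots$ & $3/2$\\
$0.9$ & $1.05$ & $\pi/2$ & $2.66$ & $-0.00044\ldots$ & $3.244\ldots$\\
$1$ & $0.95$ & $\pi/2$ & $3.05$ & $-0.0057\ldots$ & $\infty$\\
\hline
\end{tabular}
\end{table}

The second row governs the benchmark used throughout the LMI literature \cite{PKJ,survey},
\[
\dot x(t)=\begin{pmatrix}-2&0\\0&-0.9\end{pmatrix}x(t)+\begin{pmatrix}-1&0\\-1&-1\end{pmatrix}x(t-h(t)).
\]
Its first component decays exponentially for all bounded delays, so the system is stable for $H<3.24$. On the invariant subspace $x_1=0$ it reduces to the scalar equation with $a=0.9$ and $b=1$. Without a rate bound, no functional as in Proposition~\ref{p:quadratic} can therefore certify $H=2.66$.
\end{example}

\begin{remark}
The values of $H$ in Table~\ref{tab} are upper bounds for what quadratic functionals can certify, and we do not claim that they are optimal. Another question left open is whether, for small $\mu>0$, the obstruction of Theorem~\ref{th:main} already occurs in dimension less than four.
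\end{remark}

\end{document}
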